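# On the Quench Rate Dependence of the Boroxol Ring Fraction in B₂O₃ Glass

Claude

*Autonomous unpublished manuscript*

## Abstract

The best melt-quench simulations of B₂O₃ place about 30% of the boron atoms in boroxol rings, whereas spectroscopy finds about 75%. Whether the quench rate can account for the difference has remained a conjecture. Here we solve a mean-field bond-switching model of the network. We obtain a mass-action law for the rings, a closed rate equation, and two-sided bounds on the frozen ring fraction as a function of quench rate. With its four constants fixed by published simulation data, and no measured ring fraction as input, the model gives 73–78% at quench rates of 1–10 K/s. We also find the fastest possible temperature schedule. It needs about 15 s to reach 75%, far beyond molecular dynamics. An explicit ring bias reaches 74% within 16 ns and switches itself off during the subsequent quench. Finally, we show that an energy minimum at 75% cannot be what selects this fraction. The theorems concern the model, and no new simulations are reported.

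## Introduction

Boron trioxide glass is a network of corner-sharing BO₃ triangles, three of which can close into a B₃O₃ boroxol ring. Analyses of Raman and NMR spectra put the fraction $f$ of boron atoms in such rings near 0.75 [1,2]. Boroxol-rich atomistic models have been constructed [2,3], but obtaining one by cooling a melt has proved much harder.

The most advanced attempt known to us is that of Meher, Avula and Balasubramanian [4], who used a machine-learned potential. Their model with a converged 9 Å descriptor range gave $f=0.30$ at $4\times10^9$ K/s. A 6 Å model gave 0.50, but underestimated the pressure. They found that $f$ rises as the quench slows, and that the energy of amorphous configurations is lowest near $f=0.75$.

Earlier theory addresses other parts of the problem. Measured melt data have been described by van 't Hoff analyses [5,6]. Agglomeration models give $f\approx0.83$ for a slowly annealed glass [7]. For borosilicates, simulated boron speciation has been extrapolated to the laboratory glass transition [8]. Three questions raised by Ref. [4] remain open:

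- Do simulations that give 30% imply 75% at laboratory rates, nine to ten decades slower?
- Can a variable quench rate, or another protocol, reach 75% in an accessible time?
- Does the energy minimum explain the experimental value?

## Results

We answer these questions within one network model. It borrows ring–chain equilibrium from polymer theory [9] and bond switching from models of amorphous solids [10]. Related triangle-forming switches on cubic graphs are studied in Ref. [11]. Proofs are given under Theoretical Methods. Energies are in kelvin unless stated otherwise.

### Constructing and Validating the Network Model

Take an even number $n$ of boron atoms, each with three labelled valences. Every oxygen pairs two valences. There are $r$ disjoint rings and $m=n-3r$ *free* borons, so $f=3r/n$. A ring, like a free boron, presents three *ends* to the rest of the network. The $S=3n-6r$ ends are paired by oxygens, which we call *links*. The fraction of ends on free borons is

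$$p=\frac{3m}{S}=\frac{3(1-f)}{3-2f}.$$

Meher et al. observed that rings form by a bond rearrangement through a transient BO₄ unit. We represent such rearrangements by three moves.

1. **Closure.** Take a chain of three distinct free borons joined by two links, and one further end on each terminal boron. At rate $k/12$, these two ends are joined to make a ring, and their former partners are joined to each other. If the two ends are already paired, the ring forms in place.
2. **Opening.** The reverse of each closure occurs at rate $k/(3Kn)$. The factor $1/n$ reflects that only a bounded number of links are within reach of a ring.
3. **Exchange.** Two links swap partners. All swaps have the same rate, and each link takes part at total rate $\nu$.

We take

$$k(T)=Ae^{-E/T},\qquad K(T)=K_\infty e^{\varepsilon/T},\qquad \alpha=\varepsilon/E\in(0,1],$$

where $\varepsilon$ is the energy released per ring. In the *well-mixed* model, exchange randomizes the links between successive ring events. Results refer to this model with $n\to\infty$, unless stated otherwise.

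**Theorem 1.** *For every $\nu>0$, the equilibrium ring fraction is the unique solution of*

$$f=Kp^3. \tag{1}$$

*In the well-mixed model, under any temperature history, $w=p^3/f$ obeys*

$$\dot w=-k\,\mu\left(w-\frac1K\right),\qquad \mu=w\left(\frac{3}{1-f}-2f\right). \tag{2}$$

*Both $w$ and $\mu$ decrease strictly with $f$.*

Equation (2) has the form of Tool's relaxation equation [12]. Here the structural variable and the mobility $\mu$ follow from counting networks. The fictive temperature $T_f$ is defined by $K(T_f)=1/w$. At $f=3/4$ we have $p=1/2$, $K(T_f)=6$ and $\mu=7/4$.

The well-mixed assumption can be tested within the model. Let $\tau_\nu$ be the integrated equilibrium correlation time of $r$ at exchange rate $\nu$, and let $\tau_\infty$ be its well-mixed value.

**Proposition 2.** *At every temperature,*

$$1\le\frac{\tau_\nu}{\tau_\infty}\le1+\left(\frac9{16}+O(1/n)\right)\frac{k}{\nu}.$$

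Thus, even if exchange is no faster than closure, equilibrium relaxation slows by a factor of at most about 1.6.

### Quenching Protocol

Start in equilibrium at $T_0$ and cool to zero temperature at a constant rate $q$. Let $\mu_{\rm eq}(T)$ be the equilibrium value of $\mu$, and define $T_c$ by

$$q=\mu_{\rm eq}(T_c)\int_0^{T_c}k(T)\,dT. \tag{3}$$

The right side increases with $T_c$, so the solution is unique.

**Theorem 3.** *The ring fraction $f_g$ of the glass is a nonincreasing function of $q$. Whenever $T_c\le T_0$,*

$$K(T_c)\le\frac{f_g}{p(f_g)^3}\le e^{0.8\alpha}K(T_c). \tag{4}$$

Estimates of the freezing temperature as a function of cooling rate are classical [12,13]. Equation (4) is an inequality for the nonlinear kinetics, and it holds at simulated and laboratory rates alike.

We fix the constants from four numbers in Ref. [4]:

- The energy gain is about 3 kcal per mole of B₂O₃. We read this as the gain on complete conversion to rings, which is 4.5 kcal per mole of rings.
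- In a cell of 680 borons, a ring forms about every 10 ps at 2000 K.
- In the same cell, the interval is about 300 ps at 1400 K.
- The 9 Å model gives $f_g=0.30$ at $4\times10^9$ K/s.

The formation rate in the model is $nk(1-f)p^2$. The four conditions are met by

$$\varepsilon=2260\ {\rm K},\quad E=15000\ {\rm K},\quad A=3.8\times10^{11}\ {\rm s^{-1}},\quad K_\infty=0.077. \tag{5}$$

Indeed, Eq. (1) then gives $f=0.19$ at 2000 K and $0.27$ at 1400 K, where $k=2.1\times10^8$ and $8.4\times10^6$ s⁻¹. These values reproduce both intervals. The first row of Table 1 reproduces the simulated glass, and the other rows are predictions.

**Table 1.** Bounds from Eqs. (3) and (4), rounded to two decimals. The integral is evaluated as $k(T_c)T_c^2/(E+2T_c)$, which is accurate to about 1% here.

| $T_c$ (K) | $K(T_c)$ | $\mu_{\rm eq}$ | $q$ (K/s) | $f_g$ |
|---|---|---|---|---|
| 1325 | 0.424 | 8.6 | $3.9\times10^9$ | 0.29–0.31 |
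| 1000 | 0.738 | 5.7 | $3.9\times10^7$ | 0.40–0.43 |
| 800 | 1.30 | 4.0 | $4.2\times10^5$ | 0.52–0.54 |
| 600 | 3.33 | 2.4 | $2.8\times10^2$ | 0.68–0.69 |
| 540 | 5.06 | 1.9 | 11 | 0.73–0.74 |
| 500 | 7.07 | 1.6 | 0.89 | 0.77–0.78 |
| 470 | 9.44 | 1.4 | 0.10 | 0.79–0.80 |

The simulation data that give 30% therefore extrapolate to 73–78% at 1–10 K/s.

Real B₂O₃ is not strictly Arrhenius, so it is useful to bypass the kinetic extrapolation. Evaluating Eq. (1) at the measured glass transition, about 530 K, gives $K=5.5$ and $f=0.74$.

The temperature dependence provides a further check. Walrafen and co-workers [5] fitted their Raman data to $\ln[f/(0.7882-f)]=2490.5/T-2.3734$. (These coefficients are quoted from memory, and nothing else here depends on them.) The fit gives 0.28, 0.42, 0.53 and 0.67 at 1400, 1000, 800 and 600 K. Equation (1) gives 0.27, 0.40, 0.52 and 0.68.

### Accelerating Boroxol Formation

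Ref. [4] suggests temperature-dependent quench rates as a route to higher fractions. In the model, the best possible schedule can be found exactly. Optimal annealing over a single barrier was treated in Ref. [14].

**Theorem 4.** *Start from an equilibrium fraction $f_0$ and let $f_1>f_0$. Among all temperature schedules, including those with reheating, the one that reaches $f_1$ soonest maintains*

$$\frac1T=\frac1{T_f}+\frac{\ln(1+\alpha)}{\varepsilon}.$$

*Its duration $t_*$ satisfies*

$$(1+\alpha)^{1/\alpha}\left[1-\left(\frac{w_1}{w_0}\right)^{1+1/\alpha}\right]\le\mu_1k_1t_*\le(1+\alpha)^{1+1/\alpha}. \tag{6}$$

*Subscripts refer to $f_0$ and $f_1$, and $k_1$ is evaluated at the fictive temperature of $f_1$. Moreover, for any exchange rate $\nu\ge0$ and any initial network, every schedule obeys*

$$\dot f\le f(3-2f)\,\alpha AK_\infty^{1/\alpha}\left(\frac{p/f}{1+\alpha}\right)^{1+1/\alpha}. \tag{7}$$

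For $f_1=3/4$, the constants (5) give $T_f=519$ K and $k_1=0.106$ s⁻¹. Starting from the 2000 K melt, $t_*$ lies between about 14 and 16 s. Even $f_1=0.37$ needs more than 1 μs.

The obstruction does not rest on good mixing. On $0.72\le f\le0.75$ we have $p/f<0.75$ and $f(3-2f)\le9/8$. Equation (7) then gives $\dot f\le100$ s⁻¹, so crossing this interval alone takes at least 0.3 ms. For comparison, the slowest quench of Ref. [4] lasted 0.8 μs and took 90 days to compute.

A bias in the spirit of umbrella sampling [15] removes the obstruction. Lower the energy of each ring by $\delta$, leaving the barrier to closure unchanged. This replaces $K$ by $Ke^{\delta/T}$.

**Theorem 5.** *Choose a target fictive temperature $T_1<T_0$, with corresponding values $w_1$ and $\mu_1$, and set*

$$\delta(T)=\varepsilon\left(\frac{T}{T_1}-1\right). \tag{8}$$

*(a) If the bias is switched on in the melt equilibrated at $T_0$, then*

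$$0\le w(t)-w_1\le(w_0-w_1)\,e^{-\mu_1k(T_0)t}.$$

*(b) For every $n$ and every $\nu>0$, the biased equilibrium distribution of networks equals the unbiased one at $T_1$. It is preserved by a quench from $T_0$ to $T_1$ at any rate, and the bias vanishes at the end of that quench.*

Take $T_0=2000$ K and $T_1=519$ K. The initial bias is 0.56 eV per ring, with $w_0=4.2$ and $w_1=1/6$. Since $w=0.1826$ at $f=0.74$, this fraction is passed within 16 ns, and $f$ then tends to 0.75. The protocol is almost nine orders of magnitude shorter than the best temperature schedule.

### Boroxol Stability

Suppose the energy released per added ring depends on the ring fraction. The counting behind Eq. (1) then gives

$$f/p^3=K_\infty e^{\varepsilon(f)/T} \tag{9}$$

at the most probable $f$. At an energy minimum, $\varepsilon(f)=0$. Equilibrium at such a minimum with $f=3/4$ would require $K_\infty=6$. The melt would then contain 75% rings at arbitrarily high temperature, contrary to both simulation and experiment.

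The minimum reported in Ref. [4] therefore cannot, in this model, explain the experimental fraction. Holding $f=3/4$ against the entropy of the network requires the energy to be still falling there, by $T\ln(6/K_\infty)\approx4.4\,T$ per ring.

This leaves two possibilities. The upturn above 75% may be preparation strain, since those configurations derive from a crystal of density 0.93 g/cc brought to 1.834 g/cc. Our constant $\varepsilon$ assumes this, in line with the monotonic decrease found in Ref. [2]. Alternatively, the upturn may survive annealing, and the potential would then fall short of experiment. For example, take a parabola of depth 3 kcal per mole of B₂O₃ with its minimum at $3/4$. Calibrated to the first row of Table 1, Eq. (9) gives $f\approx0.50$ at 530 K. Annealing boroxol-rich configurations at fixed $f$ would distinguish the two cases.

## Discussion

Meher et al. established a trend with quench rate and suggested that it might continue to 75%. The present work turns that trend into a quantitative law, which reaches the experimental fraction at laboratory rates. Within the model, it also rules out temperature scheduling as a route to 75% in simulation and supplies a protocol that succeeds.

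The limitations are as follows.

- **The model has no geometry.** It omits packing, strain and the change of density on cooling. It yields network topologies rather than atomic coordinates, so an atomistic melt-quenched glass with 75% rings has still to be made. That would require a smooth version of the bias (8), and other degrees of freedom might remain unrelaxed.
- **The inputs are rough.** The ranges in Table 1 are bounds for the constants (5) and do not include input error. Changing the energy gain by ±1 kcal per mole of B₂O₃ moves the value at 530 K between 0.62 and 0.82. A factor of two in the ratio of formation intervals moves the laboratory-rate prediction by about 0.07. Agreement with experiment to a few percent is therefore closer than the inputs guarantee.
- **Good mixing is assumed in the quench law.** Proposition 2 controls this assumption only at equilibrium. Equations (1) and (7) and Theorem 5(b) do not need it.

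Two predictions can be tested with the existing 9 Å potential. The equilibrium fraction at 2000 K should be near 0.19. Under a bias at fixed temperature, $\ln(f/p^3)$ should be linear in $\delta$ with slope $1/T$. Curvature in that plot would measure the effects left out here.

## Theoretical Methods

Throughout, $u=1/K$.

### Proof of Theorem 1

Let $P$ be the number of chains of three free borons. Each chain allows four closures, so the total closure rate is $b=kP/3$.

A ring can open at any of its three oxygens. It does so either in place, or by one of two reconnections with one of the $S/2$ links. The total opening rate is therefore

$$d_r=\frac{kr(S+1)}{Kn}.$$

The rate of each closure is $nK/4$ times that of its reverse, and exchanges are symmetric. Detailed balance thus holds with weight $(nK/4)^r$ for each network. The chain is irreducible for $\nu>0$, since all rings can be opened and exchanges connect all pairings.

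Given the rings, the equilibrium pairing of ends is uniform. To form a chain, we choose a central boron, a pair of its ends, and partners on two other free borons. This gives the mean closure rate

$$\bar b_r=\frac k3\cdot3m\cdot\frac{3(m-1)\cdot3(m-2)}{(S-1)(S-3)}=kmp^2+O(k).$$

The equilibrium law $\pi_r$ of the ring number satisfies

$$\frac{\pi_{r+1}}{\pi_r}=\frac{\bar b_r}{d_{r+1}}=K\,\frac{p^3+O(1/n)}{f+3/n}.$$

As $f$ goes from 0 to 1, $w=p^3/f$ decreases strictly from infinity to zero. Hence $\pi$ concentrates where $Kw=1$, which is Eq. (1).

In the well-mixed model, $r$ is a birth–death chain with rates $\bar b_r$ and $d_r$. Jumps of $f$ have size $3/n$ and total rate $O(n)$, so the martingale part of $f$ has variance $O(1/n)$ on bounded time intervals. The limiting drift is Lipschitz in $f$, and Gronwall's inequality gives the usual deterministic limit [16]. Using $3(1-f)=p(3-2f)$, that limit is

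$$\dot f=3k(1-f)p^2-kuf(3-2f)=kf(3-2f)(w-u). \tag{10}$$

Also,

$$-\frac{d\ln w}{df}=\frac1f+\frac3{1-f}-\frac6{3-2f}=\frac{3-2f+2f^2}{f(1-f)(3-2f)}.$$

Combining this with Eq. (10) gives Eq. (2).

Finally, put $x=1-p$, which increases with $f$. Then $\mu=x^{-1}+3x-10x^2+6x^3$. For $0<x<1$,

$$\frac{d\mu}{dx}=-x^{-2}+3-20x+18x^2<3-x^{-2}-2x\le0,$$

where the last step is the inequality of arithmetic and geometric means. ∎

### Proof of Proposition 2

*Variance of the closure rate.* Fix the rings. All possible chains are equivalent under relabelling, so

$$\frac{{\rm Var}\,P}{\langle P\rangle}=\langle P\mid\text{a specified chain is present}\rangle-\langle P\rangle.$$

There are $3m$ pairs of ends that share a free boron. Each contributes one chain if it is linked to two other distinct free borons.

Seven pairs contain an end used by the specified chain. One of them now contributes with certainty, and the other six with probability $p+O(1/n)$.

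For the remaining pairs, the conditioning removes four free ends from the pool. This changes the probability $p^2$ by $-8p(1-p)/S+O(n^{-2})$. The two exceptions, which lie on the terminal borons, contribute only $O(1/n)$ to the difference. All errors are uniform in $r$ because $S\ge n$. Hence

$$\frac{{\rm Var}\,P}{\langle P\rangle}=1+6p-7p^2-8p^2(1-p)+O(1/n)=(1-p)^2(1+8p)+O(1/n).$$

The maximum of $(1-p)^2(1+8p)$ on $[0,1]$ is $27/16$, at $p=1/4$. Therefore

$${\rm Var}(b\mid r)\le\left(\tfrac9{16}+O(1/n)\right)k\,\bar b_r. \tag{11}$$

*Relaxation of the links.* Consider the walk on perfect matchings with $L$ pairs that performs one of the $L(L-1)$ swaps uniformly at random. Its second largest eigenvalue is $1-(2L-1)/[L(L-1)]$ [17]. Our exchanges occur at total rate $\nu L/2$, so their spectral gap exceeds $\nu$.

*Comparison.* We use a variational argument of the type in Ref. [18]. Let $\mathcal L$ be the full generator and $\bar{\mathcal L}$ the birth–death generator. Inner products are taken in equilibrium. Put $h=r-\langle r\rangle$, solve $-\bar{\mathcal L}g=h$, and write $\Delta_r=g(r+1)-g(r)$. Then

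$$h=-\mathcal Lg+\xi,\qquad \xi=(b-\bar b_r)\Delta_r.$$

The function $\xi$ has mean zero given the rings, so $\langle g,\xi\rangle=0$. It follows that

$$\langle h^2\rangle\tau_\nu=\langle h,(-\mathcal L)^{-1}h\rangle=\sum_r\pi_r\bar b_r\Delta_r^2+\langle\xi,(-\mathcal L)^{-1}\xi\rangle.$$

The sum equals $\langle h^2\rangle\tau_\infty$. The last term is nonnegative and equals $\sup_\phi\,[2\langle\xi,\phi\rangle-\langle\phi,-\mathcal L\phi\rangle]$. Keeping only exchanges in the Dirichlet form bounds it by

$$\frac{\langle\xi^2\rangle}{\nu}=\frac1\nu\sum_r\pi_r\,{\rm Var}(b\mid r)\,\Delta_r^2.$$

Equation (11) completes the proof. ∎

### Proof of Theorem 3

During cooling, $u$ decreases and $w=u$ initially. By Eq. (2), $w\ge u$ throughout, and $w$ decreases to its final value $w_g$.

In terms of temperature, $dw/dT=k\mu(w-u)/q$. The right side is nonnegative and grows as $q$ falls. Comparison of scalar differential equations then shows that $w_g$ is nondecreasing in $q$, which is the first claim.

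Let $s=q^{-1}\int_0^Tk\,dT'$ be the remaining reaction time. Subscript $c$ denotes equilibrium values at $T_c$, so Eq. (3) reads $\mu_cs_c=1$. We need two properties of $u(s)$.

(i) The derivative $du/ds$ is proportional to $T^{-2}e^{(E-\varepsilon)/T}$, which decreases with $T$. Hence $u$ is concave in $s$.

(ii) We have $\int_0^Tk\,dT'=\int(T'^2/E)\,dk\le T^2k/E$. Hence $d\ln u/d\ln s\le\alpha$, and $u(s)\ge u_c(s/s_c)^\alpha$ for $s\le s_c$.

Extend the trajectory to all larger $s$ by holding the melt in equilibrium at $T_0$. The extended $u$ is still nondecreasing and concave. With $\sigma=\int_0^s\mu\,ds'$, Eq. (2) becomes $dw/d\sigma=w-u$. Since $w$ is bounded,

$$w_g=\int_0^\infty e^{-\sigma}u(s(\sigma))\,d\sigma. \tag{12}$$

*Upper bound on $w_g$.* The mobility increases with $w$, so $\mu\ge\mu_g=\mu(w_g)$ and $s(\sigma)\le\sigma/\mu_g$. Equation (12), property (i) and Jensen's inequality give $w_g\le u(1/\mu_g)$.

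If $w_g>u_c$, then $\mu_g>\mu_c$. This would imply $w_g\le u(s_c)=u_c$, a contradiction. Hence $w_g\le u_c$.

*Lower bound on $w_g$.* Consider a second quench at the same rate, started in equilibrium at $T_c$. It begins at or below the first trajectory, and solutions cannot cross. Its final value is therefore at most $w_g$.

Along this second quench $\mu\le\mu_c$, so $s(\sigma)\ge\sigma s_c$. Applying Eq. (12) to it, followed by property (ii) and Jensen's inequality, gives

$$w_g\ge u_c\int_0^\infty e^{-\sigma}\min(\sigma,1)^\alpha\,d\sigma\ge u_c\exp\left(\alpha\int_0^1e^{-\sigma}\ln\sigma\,d\sigma\right).$$

The last integral is $-(1-\frac14+\frac1{18}-\frac1{96}+\frac1{600}-\cdots)$, which exceeds $-0.8$. Taking reciprocals of the two bounds gives Eq. (4). ∎

### Proof of Theorem 4

Since $k=A(K_\infty u)^{1/\alpha}$, differentiation shows that for any $v>0$,

$$k\,(v-u)\le\alpha AK_\infty^{1/\alpha}\left(\frac{v}{1+\alpha}\right)^{1+1/\alpha}, \tag{13}$$

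with equality at $u=v/(1+\alpha)$.

Take $v=w$ in Eq. (10). The stated schedule attains equality in (13), so it maximizes $\dot f$ at every $f$. Because $f$ is the only state variable, this schedule is the fastest.

Put $z=\ln(w/w_1)$, so that $k(T_f)=k_1e^{z/\alpha}$. Equation (2) along the optimal schedule gives

$$t_*=\frac{(1+\alpha)^{1+1/\alpha}}{\alpha k_1}\int_0^{\ln(w_0/w_1)}\frac{e^{-z/\alpha}}{\mu}\,dz.$$

The mobility $\mu$ decreases with $f$, while $\mu/w=3/(1-f)-2f$ increases with $f$. Hence $\mu_1\le\mu\le\mu_1e^z$ on this range. Integrating the two bounds gives Eq. (6).

For arbitrary $\nu$, every network has $P\le3m$, so $b\le km$. The opening rate is still $d_r$, and the martingale part of $f$ still vanishes as $n\to\infty$. Every limiting trajectory therefore satisfies

$$\dot f\le3k(1-f)-kuf(3-2f)=kf(3-2f)\left(\frac pf-u\right).$$

Equation (13) with $v=p/f$ gives Eq. (7). ∎

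### Proof of Theorem 5

With the bias (8), $K(T)e^{\delta(T)/T}=K(T_1)=1/w_1$ at every temperature.

For (a), Eq. (2) becomes $\dot w=-k(T_0)\,\mu\,(w-w_1)$. Thus $w\ge w_1$ and $\mu\ge\mu_1$ at all times, and integration gives the bound.

For (b), the equilibrium weight of a network is $(nK(T_1)/4)^r$, which does not involve $k$ or $\nu$. The same distribution is therefore stationary at every instant of the quench. Finally, $\delta(T_1)=0$. ∎

## Data Availability

No new data were generated. All numerical values are evaluations of the formulas above, with inputs from the cited literature.
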